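# Wick rotations by rolling: a short proof of the Benedetti–Bonsante theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Benedetti and Bonsante classified the Cauchy-complete maximal globally hyperbolic (2+1)-spacetimes of constant curvature with regular cosmological time. They related these spacetimes to one another, and to hyperbolic ends, by universal rescalings. We give a short proof. Rolling along its initial singularity immerses a flat spacetime isometrically in $\mathbb R^{3,1}$ or $\mathbb R^{2,2}$. Both rescalings and the Wick rotation are radial projections of this immersion, and their inverses are obtained by unrolling.

## 1. The theorem

Spacetimes are connected, three-dimensional, oriented and time-oriented. Isomorphisms preserve orientations, and regularity conditions such as $C^{1,1}$ are local.

The *cosmological time* $\tau(x)$ is the supremum of the lengths of past-directed causal curves from $x$. It is *regular* if it is finite and tends to $0$ along every past-inextendible causal curve. For $\kappa\in\{0,\pm1\}$, let $\mathcal M_\kappa$ be the class of maximal globally hyperbolic spacetimes of curvature $\kappa$ that have a complete spacelike Cauchy surface and regular cosmological time.

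The *initial singularity* of a simply connected member is the set of past endpoints of the gradient lines of $\tau$. It carries the length metric defined by its spacelike Lipschitz paths. For $\kappa\le0$ it lies in the model space, and for $\kappa=1$ it lies in a space of round discs (§5). A spacetime is *degenerate* if the singularity of its universal cover is a complete geodesic of the model space.

Let $\mathcal P$ be the class of complex projective surfaces of hyperbolic type: those whose universal cover is projectively neither $\mathbb C$ nor $\mathbb{CP}^1$.

A *measured lamination* is a pair $\lambda=(H,\mu)$ of the following kind.

- $H\subset\mathbb H^2$ is the convex hull of a closed set of ideal points, and its interior $H^\circ$ is nonempty.
- $\mu$ is a Radon measure on the space of complete geodesics contained in $H^\circ$. The geodesics in its support, called *leaves*, are pairwise disjoint.

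The *strata* are the leaves and the components of their complement in $H^\circ$. In [BB] the boundary geodesics of $H$ are also leaves, and arcs reaching them have infinite mass. This convention adds no information.

**Theorem (Benedetti–Bonsante [BB]).** *Let $U\in\mathcal M_0$. Its cosmological time $T$ is $C^{1,1}$. Write its metric as $-dT^2+k$, and set*

$$h_1=-\frac{dT^2}{(1-T^2)^2}+\frac{k}{1-T^2},\qquad h_{-1}=-\frac{dT^2}{(1+T^2)^2}+\frac{k}{1+T^2},\qquad h_{\mathbb H}=\frac{dT^2}{(T^2-1)^2}+\frac{k}{T^2-1}.$$

*The following hold, up to $C^{1,1}$ changes of smooth structure.*

**(a) Rescalings.** *The spacetime $(\{T<1\},h_1)$ belongs to $\mathcal M_1$ and has cosmological time $\operatorname{artanh}T$. The spacetime $(U,h_{-1})$ is the part $\{\tau<\pi/2\}$ of a unique member of $\mathcal M_{-1}$, and $\tau=\arctan T$ on it. On universal covers, both rescalings induce isometries of initial singularities.*

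**(b) Wick rotation.** *The metric $h_{\mathbb H}$ on $\{T>1\}$ is hyperbolic. The developing maps of $h_1$ and $h_{\mathbb H}$ are restrictions of one local diffeomorphism $\widetilde U\to\mathbb{RP}^3$. This map makes $\{T=1\}$ a member of $\mathcal P$. Its Thurston metric is $k$, its canonical strata are the fibres of the retraction to the singularity, and its H-hull is $(\{T>1\},h_{\mathbb H})$.*

**(c) Classification.** *These constructions are equivalences from $\mathcal M_0$ to $\mathcal M_1$, $\mathcal M_{-1}$ and $\mathcal P$: they are bijective on isomorphism classes and on isomorphisms, and they respect markings. The nondegenerate objects are classified by pairs $(\lambda,\Gamma)$ up to conjugation, where $\Gamma\subset SO^+(2,1)$ is discrete, torsion-free and preserves $\lambda$.*

**(d) Bending.** *Suppose $U$ is simply connected and corresponds to $\lambda=(H,\mu)$. The completion of $(\{T>1\},h_{\mathbb H})$ adds an isometric copy of $H$, and $\delta=\operatorname{artanh}(1/T)$ is the distance to it. The developing map extends to $H^\circ$ as bending along $\lambda$.*

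*The anti-de Sitter level $\{\tau=\pi/2\}$ is also $H^\circ$ bent along $\lambda$. The identification $\{\pi/4<\tau<\pi/2\}=\{T>1\}$ extends continuously to an isometry of these two bent surfaces. It also extends to a homeomorphism from $\{\tau=\pi/4\}$, whose metric is $k/2$, onto the projective surface.*

### Previous work

Mess [Me] and Scannell [Sc] obtained the classification for compact Cauchy surfaces. Flat domains were studied by Barbot [Ba] and Bonsante [Bo], and projective surfaces by Kulkarni and Pinkall [KP].

The only proof of the whole theorem that I know is that of [BB]; see also the accounts in [BB2, A+]. It computes each rescaling for a single weighted geodesic and then passes to a limit over finite laminations. This requires the cocycle estimates of Epstein and Marden [EM], Lipschitz lifts of the cocycles, and $C^1$ dependence of cosmological time on $\lambda$. The anti-de Sitter converse also needs local modifications of convex hulls and a gradient estimate for the completeness of level surfaces.

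### What is new

The proof is new, and it simplifies the original in three ways.

1. One identity, $dY=g\,dx$, gives all three transformations and the inverse rescalings (§3). No lamination is involved.
2. One finite-dimensional maximization describes cosmological time in all three curvatures. Its bounds are uniform, so completeness follows at once (§4).
3. Laminations enter only at the end, as second derivatives of a convex function (§6).

No result of [BB] is used. The quoted background, which [BB] also uses, is listed in §2. Unlike [BB], we do not need the estimates of [EM], Scannell's theorem, Barbot's theorem on discreteness of holonomy, or the Kulkarni–Pinkall parametrization by laminations.

## 2. Notation and quoted results

Let $X_0=\mathbb R^{2,1}$, and let $\mathbb H^2$ be its set of future unit timelike vectors. For $\kappa=\pm1$ put

$$V=\mathbb R^{2,1}\oplus\mathbb Re,\qquad \langle e,e\rangle=\kappa,\qquad X_\kappa=\{z\in V:\langle z,z\rangle=\kappa\}.$$

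The timelike geodesic from $r\in X_\kappa$ with unit velocity $N$ is $c(t)r+s(t)N$, with $c,s$ as follows.

| $\kappa$ | $c(t)$ | $s(t)$ | $t_*$ | $m_*$ |
|---|---|---|---|---|
| $0$ | $1$ | $t$ | $\infty$ | $0$ |
| $1$ | $\cosh t$ | $\sinh t$ | $\infty$ | $1$ |
| $-1$ | $\cos t$ | $\sin t$ | $\pi/2$ | $0$ |

Thus $c^2-\kappa s^2=1$, and $c/s$ decreases from $\infty$ to $m_*$ on $(0,t_*)$.

A *standard domain* is a nonempty globally hyperbolic open set

$$\Omega=\{x\in X_\kappa:\ \xi(x)<0\text{ for all }\xi\in\Lambda\}.$$

Here $\Lambda$ is a closed set of functions $\xi(x)=\langle\xi,x\rangle+a_\xi$, with $a_\xi=0$ if $\kappa\ne0$. The vectors $\xi$ are null, have Euclidean length one, and are not all proportional. For $\kappa\ge0$ they are future-directed; then $\Omega$ is a future set, so global hyperbolicity is automatic. For $\kappa=-1$ they satisfy $\langle\xi,\xi'\rangle\le0$.

We use elementary convex analysis and the following three inputs.

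**(I1) Causality theory** [O, Ch. 14; CG]. A globally hyperbolic spacetime of constant curvature has a unique maximal extension, to which isometries extend uniquely. It is maximal if and only if its universal cover is. Chronologically related points are joined by a longest geodesic.

If $\Sigma$ is a spacelike Cauchy surface and $K$ is compact, then $J^\pm(K)\cap J^\mp(\Sigma)$ is compact. Each point is joined to $\Sigma$ by a longest causal curve. This curve is a geodesic orthogonal to $\Sigma$, and its length depends continuously on the point. The domain of dependence of an acausal spacelike surface is open and globally hyperbolic.

**(I2) Developing images** ([Ba] for $\kappa=0$; [Me, §7] and [BS2, §4] for $\kappa=-1$). For $\kappa\le0$, a simply connected member of $\mathcal M_\kappa$ develops isometrically onto a standard domain.

**(I3) The canonical stratification** [KP]. Let $S\in\mathcal P$ be simply connected, with developing map $\varphi$. A *round disc* $D\subset S$ is an open set that $\varphi$ maps homeomorphically onto a round disc. Its *ideal points* are the points of $\partial\varphi(D)$ to which $(\varphi|_D)^{-1}$ does not extend. Let $\operatorname{hull}(D)\subset D$ be their convex hull for the Poincaré metric. Then each $y\in S$ lies in $\operatorname{hull}(D)$ for exactly one $D$.

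Statement (I3) defines the terms in part (b). The hulls are the *canonical strata*. The *Thurston metric* at $y$ is the Poincaré metric of $D$. The *H-hull* is $S\times(0,\infty)$, developed by sending $\{y\}\times(0,\infty)$ to the unit-speed ray in $\mathbb H^3$ that leaves the plane spanned by $\partial\varphi(D)$ perpendicularly and ends at $\varphi(y)$.

## 3. Rolling

Rolling, or Cartan development, along a map of rank one has no holonomy. The next lemma says this for Lipschitz maps. See Mardare [Ma] for general integrability theorems with rough coefficients.

**Lemma 1.** *Let $P$ be a simply connected manifold, and let $f:P\to\mathbb R^m$ be locally Lipschitz with $\operatorname{rank}df\le1$ almost everywhere. Let $\alpha$ be a smooth 1-form on $\mathbb R^m$ with values in the Lie algebra of a matrix group $G$. Then there is a locally Lipschitz $g:P\to G$ satisfying $dg=g\,f^*\alpha$ along every Lipschitz path. It is unique up to a constant left factor.*

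*Proof.* Along a path $\gamma$ the equation is a linear ODE. Its solution varies continuously when $f\circ\gamma$ converges uniformly with bounded Lipschitz constants, because the derivatives then converge weak-$*$. By polygonal approximation and simple connectivity, it suffices to show that small triangles in a chart have trivial holonomy.

Mollify $f$ to $f_\varepsilon$. The connections $f_\varepsilon^*\alpha$ and their curvatures $f_\varepsilon^*(d\alpha+\alpha\wedge\alpha)$ are uniformly bounded. The curvatures tend to zero almost everywhere, since $df_\varepsilon\to df$ almost everywhere and $df$ has rank at most one. By Fubini, they tend to zero almost everywhere on almost every translate of the triangle.

The holonomy of $f_\varepsilon^*\alpha$ around a triangle differs from the identity by at most a constant times the integral of the norm of its curvature. Let $\varepsilon\to0$, and then let the translation tend to zero. ∎

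### Fans

Let $(P,h)$ be a simply connected spacetime of curvature $\kappa$. Let $t:P\to(0,b)$, with $b\le t_*$, be a $C^{1,1}$ function such that $-\nabla t$ is future unit timelike. Consider the Riemannian metric $h^+=h+2dt^2$, and assume:

> **(F1)** Every path of finite $h^+$-length on which $t$ stays in a compact subinterval of $(0,b)$ has an endpoint in $P$.

On a causal curve, $h^+\le2dt^2$. Hence $t$ takes every value in $(0,b)$ along an inextendible causal curve, and the levels $\Sigma_a=\{t=a\}$ are complete Cauchy surfaces. A level of a fine $C^1$ approximation of $t$ gives a smooth complete Cauchy surface.

The length of a causal curve is at most the increment of $t$, with equality along gradient lines. So $t$ is the cosmological time, and the gradient lines are geodesics. Following their developed images back to time $0$ gives

$$\operatorname{dev}=c(t)r+s(t)N,$$

where $r$ and $N$ are locally Lipschitz and constant on gradient lines. Expanding $\langle d\operatorname{dev},\kappa sr+cN\rangle=-dt$ gives, along every Lipschitz path,

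$$\langle dr,N\rangle=0.\tag{1}$$

We call $P$ a *$\kappa$-fan of height $b$* if it also satisfies:

> **(F2)** From every point there is a locally Lipschitz path, contained in no compact set, along which $t$ and $r$ are constant.

In a fan, $\operatorname{rank}dr\le1$ wherever $r$ is differentiable. Indeed, the kernel contains $\nabla t$. It also contains any limiting secant direction of the path in (F2), and such a direction is tangent to the level.

**Proposition 2.** *For $\kappa=\pm1$, put $T=s(t)/c(t)$. The rescaling $-dT^2+k\mapsto h_\kappa$ is an equivalence from flat fans of height $1$ (if $\kappa=1$) or $\infty$ (if $\kappa=-1$) to $\kappa$-fans of height $t_*$.*

*Proof.* For $p,v\in V$, define the skew-symmetric map

$$A(p,v)z=\kappa\big(\langle p,z\rangle v-\langle v,z\rangle p\big).$$

If $p\in X_\kappa$ and $v\perp p$, it sends $p$ to $v$ and kills every vector orthogonal to both.

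*Rolling.* Take a flat fan of any height, with time $T$ and developing map $x=r+TN$. Use Lemma 1 to solve $dg=gA(e,dr)$ in the identity component of $O(V)$. Put

$$R=ge,\qquad N'=gN,\qquad Y=R+TN'.$$

By (1), $A(e,dr)N=0$. Therefore

$$dR=g\,dr,\qquad dN'=g\,dN,\qquad dY=g\,dx.\tag{2}$$

Since $g$ is locally Lipschitz, $Y$ is a $C^{1,1}$ isometric immersion. Its tangent space is $R^\perp$, and $\langle Y,R\rangle=\kappa\ne0$. So $[Y]$ is a local diffeomorphism to $\mathbb{RP}^3$.

Put $q=\langle Y,Y\rangle=\kappa-T^2$. Where $q\neq0$, the radial projection $Z=Y/\sqrt{|q|}$ satisfies

$$\langle dZ,dZ\rangle=\frac1{|q|}\Big(\langle dY,dY\rangle-\frac{dq^2}{4q}\Big)=\frac{k}{|q|}-\frac{\kappa\,dT^2}{q|q|}.\tag{3}$$

If $\kappa=-1$, or if $\kappa=1$ and $T<1$, this is $h_\kappa$, and $Z=c(t)R+s(t)N'\in X_\kappa$. If $\kappa=1$ and $T>1$, it is $h_{\mathbb H}$, and

$$Z=\cosh\delta\;N'+\sinh\delta\;R\in\mathbb H^3,\qquad\delta=\operatorname{artanh}(1/T).\tag{4}$$

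*Unrolling.* Take a $\kappa$-fan with developing map $Z=cR+sN'$, and put $Y=Z/c=R+TN'$. Apply Lemma 1 in the affine isometry group of $V$ to solve

$$d(g^{-1})=-g^{-1}A(R,dR),\qquad dr=g^{-1}dR.$$

Then $g^{-1}R$ is constant. Choose the initial values so that $g^{-1}R=e$, $r\in\mathbb R^{2,1}$ and $N:=g^{-1}N'\in\mathbb H^2$. By (1), $A(R,dR)N'=0$, so (2) holds for $x=r+TN$. Thus $x$ is a $C^{1,1}$ local diffeomorphism to $\mathbb R^{2,1}$. By (3), the given metric is the rescaling of the flat metric induced by $x$.

In both directions the gradient lines are unchanged. Condition (F1) is preserved because the rescaling factors are bounded above and below on compact time intervals. Condition (F2) is preserved because $dR=g\,dr$.

The two changes of metric are mutually inverse and commute with isometries. Here we use that a $C^1$ isometry of smooth spacetimes is smooth: it preserves maximizing timelike geodesics, so it is linear on timelike cones in normal coordinates. ∎

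## 4. Fans and maximal spacetimes

**Proposition 3.** *Let $P$ be a $\kappa$-fan of height $b$, and let $M$ be its maximal extension. Then $M\in\mathcal M_\kappa$, $P=\{\tau<b\}$, and $\tau=t$ on $P$.*

*Proof.* We first show that no gradient line has a past endpoint $z\in M$. As in [BB], the obstruction is noncompactness of the fibres of $r$.

Suppose the line through $x\in\Sigma_a$ has such an endpoint. Follow the path from $x$ given by (F2), and consider the parameters whose gradient line ends at $z$. This set is open, because nearby geodesics also extend, their endpoints have the same developed image $r$, and $\operatorname{dev}$ is injective near $z$. It is closed, because these geodesics stay in the compact set $J^+(z)\cap J^-(\Sigma_a)$. So the whole path lies in the compact set $J^+(z)\cap\Sigma_a$, a contradiction.

By (I1), every point in the past of $\Sigma_a$ lies on a geodesic normal to $\Sigma_a$, and hence lies in $P$. So $P$ is a past set, and $\tau=t$ on it.

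A point at distance $\ell$ in the future of $\Sigma_a$ has $\tau=a+\ell<\infty$. It is the endpoint of a normal geodesic of length $\ell$, so it lies in $P$ exactly when $a+\ell<b$. Finally, every past-inextendible causal curve enters $P$, so $\tau\to0$ along it. ∎

For the converse, let $\Omega$ be a standard domain. A *normal pair* $(r,N)$ consists of:

- a point $r\in X_\kappa$ with $\xi(r)\le0$ for all $\xi\in\Lambda$;
- a future unit timelike vector $N$ at $r$ that is a positive combination of *active* vectors, meaning vectors $\xi\in\Lambda$ with $\xi(r)=0$.

**Proposition 4.** *The geodesics $c(t)r+s(t)N$, $0<t<t_*$, of the normal pairs partition $\{\tau<t_*\}\subset\Omega$. This set is open, $\tau$ is $C^{1,1}$ on it, and these geodesics are its gradient lines, with $\tau=t$. Conditions (F1) and (F2) hold.*

*Proof. Step 1: the longest geodesic.* For $x\in\Omega$, let $K_x\subset T_xX_\kappa$ be the convex hull of $0$ and the vectors

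$$w_\xi=\nabla\xi(x)/|\xi(x)|,\qquad\xi\in\Lambda.$$

This set is compact, and $\langle w_\xi,w_\xi\rangle=-\kappa$. For a future unit vector $n$ at $x$,

$$\xi(cx-sn)=-|\xi(x)|\,\big(c+s\langle w_\xi,n\rangle\big).$$

So the past geodesic $cx-sn$ leaves $\Omega$ when $c/s$ reaches

$$\Phi(n)=\max_{w\in K_x}\big(-\langle w,n\rangle\big),$$

provided $\Phi(n)>m_*$. Otherwise its length is at least $t_*$.

If $\tau(x)<t_*$, or if $\kappa\ge0$, then $K_x$ contains a future timelike vector of length greater than $m_*$. For $\kappa\ge0$, average two nonproportional vectors $w_\xi$. For $\kappa=-1$, suppose $K_x$ misses the open future cone. Separation gives a future causal $n_0\ne0$ with $\langle\cdot,n_0\rangle\ge0$ on $K_x$. For a future timelike $n_1$, the normalization of $n_0+\varepsilon n_1$ then has $\Phi=O(\sqrt\varepsilon)$, so $\tau(x)\ge\pi/2$.

Whenever $K_x$ contains such a vector, let $mn$ be a longest future timelike vector in $K_x$, with $n$ of unit length. First-order optimality gives $\Phi(n)=m$. For every other future unit vector $n'$ we have $\Phi(n')\ge-m\langle n,n'\rangle>m$. Hence $n$ gives the unique longest past geodesic, and

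$$(c/s)(\tau(x))=m.\tag{5}$$

Let $(r,N)$ be the initial point and velocity of this geodesic. The vector $mn$ is a convex combination of vectors $w_\xi$ with $-\langle w_\xi,n\rangle=m$, and these $\xi$ are active at $r$. The corresponding combination of the functions $\xi$ vanishes at $r$, is negative at $x$, and has gradient tangent to the geodesic. Its vector is therefore a positive multiple of $N$. Thus $(r,N)$ is a normal pair.

*Step 2: uniform bounds.* Conversely, take any normal pair, and move it to a fixed position by an isometry of $X_\kappa$. Fix $[a,a']\subset(0,t_*)$. Let $Q$ be a small compact neighbourhood of the segment $\{cr+sN:a\le t\le a'\}$. Neither $Q$ nor the constants below depend on $\Omega$.

Write $z\in Q$ as $\alpha r+\beta N+\eta$, with $\eta\in T_rX_\kappa$ orthogonal to $N$, and with $\alpha=1$ if $\kappa=0$. For $\xi\in\Lambda$, the numbers $p=-\xi(r)$ and $q=-\langle\xi,N\rangle$ are nonnegative and not both zero. The component of $\xi$ in $T_rX_\kappa\cap N^\perp$ has squared length $q^2-\kappa p^2$. Therefore

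$$-\xi(z)\ge(p+q)\big(\min(\alpha,\beta)-|\eta|\big).$$

Since $\nabla\xi=O(p+q)$, it follows that $Q\subset\Omega$ and that $K_z$ is uniformly bounded for $z\in Q$.

We now use two barriers, as in [Bo] and [BB]. Let $\tau_-(z)$ be the length of the geodesic from $r$ to $z$. Apart from $r$, this geodesic lies in $\Omega$, so $\tau_-\le\tau$.

The function $f(z)=\langle N,z-r\rangle$ is a positive combination of members of $\Lambda$. So $\{f=0\}$ is a spacelike support plane of $\Omega$. Define $\tau_+$ on $Q$ by $s(\tau_+)=-f$. The vector $\nabla f/|f|$ lies in $K_z$ and is future timelike of length $(c/s)(\tau_+)$. Hence Step 1 applies at $z$, and (5) gives

$$\tau_-\le\tau\le\tau_+<t_*\quad\text{on }Q.$$

On the segment, $\tau_-=\tau_+=t$. Together with uniqueness in Step 1, this proves the partition statement and openness.

Since $K_z$ is bounded and $m(z)$ is bounded below, $n(z)$ is uniformly bounded on $Q$. The normal pairs of the points of $Q$ therefore lie in a fixed compact set. Their barriers touch $\tau$ from above and below with uniform $C^2$ bounds. So $\tau$ is both semiconcave and semiconvex, hence $C^{1,1}$, and $\nabla\tau=-n$.

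*Step 3: the fan conditions.* The bound on $n$ makes $h^+$ uniformly comparable with a fixed Riemannian metric on $Q$. So there is $\varepsilon>0$ such that every $h^+$-ball of radius $\varepsilon$ centred in $\{a\le\tau\le a'\}$ is relatively compact in $\{\tau<t_*\}$. This gives (F1).

At least two nonproportional null vectors are active at $r$. Keep $r$ and $t$ fixed, and move $N$ to infinity along a ray in the hull of the active vectors. This gives (F2). ∎

Now let $M\in\mathcal M_\kappa$ be simply connected, with $\kappa\le0$. By (I2), Proposition 4 applies. Since $\tau$ is regular, every inextendible causal curve enters $\{\tau<t_*\}$, and by (F1) it crosses every level. So these levels are Cauchy surfaces of $M$. Hence, for each $b\le t_*$, the set $\{\tau<b\}$ is a fan whose maximal extension is $M$.

## 5. De Sitter spacetimes and projective surfaces

We use the space of round discs, following [KP, Me, Sc]; see also [ABBZ].

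Identify $\mathbb{CP}^1$ with the set of future null rays in $\mathbb R^{3,1}$, and identify $x\in X_1$ with the round disc $\{[\xi]:\langle x,\xi\rangle>0\}$. In terms of the centre and spherical radius $\varrho$ of this disc,

$$X_1=S^2\times(0,\pi),\qquad\text{with metric }\ (-d\varrho^2+h_{S^2})/\sin^2\varrho.$$

Along a future-directed causal curve the discs are nested and shrink.

Let $S$ be a simply connected projective surface, with developing map $\varphi$ and the pulled-back spherical metric. Let $\partial S$ be its metric boundary. The relatively compact round discs of $S$ form the simply connected de Sitter spacetime

$$B(S)=\{(y,\varrho)\in S\times(0,\pi):\varrho<d(y,\partial S)\}.$$

**Proposition 5.** *If $S\in\mathcal P$, then $B(S)$ is a fan of infinite height. Its gradient lines correspond to the pairs $(D,N)$, where $D\subset S$ is a round disc and $N\in\mathbb H^3$ lies in the convex hull of the ideal points of $D$.*

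*Proof.* If two round discs of $S$ meet, $\varphi$ is injective on their union, because their images have connected intersection. So $\varphi$ is injective on the union $W_y$ of all round discs containing a given point $y$.

The set $\Lambda_y=S^2\setminus\varphi(W_y)$ has at least two points. Otherwise $S$ would contain a projective copy of $\mathbb C$, and would be $\mathbb C$ or $\mathbb{CP}^1$. So $\Lambda_y$ defines a standard domain $\Omega_y$, consisting of the discs with closure in $\varphi(W_y)$.

The discs containing $y$ form an open past set in $B(S)$. It is isometric to the past set of discs containing $\varphi(y)$ in $\Omega_y$. The two cosmological times therefore agree on it.

For a round disc $D\ni y$, the active points of $\Lambda_y$ at $\varphi(D)$ are exactly the ideal points of $D$. Indeed, $(\varphi|_D)^{-1}$ extends to every boundary point in $\varphi(W_y)$. Conversely, suppose it extends to a boundary point. Slightly enlarging a subdisc that contains $y$ and is tangent there shows that the point lies in $\varphi(W_y)$.

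So the normal pairs are the pairs $(D,N)$, independently of $y$. Proposition 4 now gives the description of the gradient lines, the $C^{1,1}$ regularity, and (F2).

For (F1), take $y\in D$ with $\varphi(y)=[r+N]$, where $r\in X_1$ represents $\varphi(D)$. All discs on the gradient line contain $y$. Choose $Q$ in Step 2 small enough that all its discs contain $[r+N]$. Then $Q$ embeds in $B(S)$ preserving $\tau$, and Step 3 applies. ∎

**Proposition 6.** *Every simply connected $M\in\mathcal M_1$ is $B(S)$ for some $S\in\mathcal P$.*

*Proof.* Let $S$ be a complete Cauchy surface. The centre map $S\to S^2$ is a local diffeomorphism, so it makes $S$ a projective surface. The integral curves of the timelike field $\partial_\varrho$ embed $M$ isometrically in $S\times(0,\pi)$. The surface $S$ becomes the graph of a function $\theta$ with $|d\theta|<1$. By maximality, $M$ is the domain of dependence of this graph.

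The function $\theta$ extends continuously to $\partial S$. Since the graph is complete, its boundary values are $0$ or $\pi$. Write $\partial S=E_0\sqcup E_\pi$ accordingly.

One of these two sets is empty. Otherwise connectedness gives $y\in S$ with $d(y,E_0)=d(y,E_\pi)$. The ball of this radius about $y$ is a round disc, and on its boundary circle $\theta$ has both limits $0$ and $\pi$. Any two points of that circle can be joined through the open disc by a path of length at most $\pi$: pass through the centre if the radius is at most $\pi/2$, and stay near the circle otherwise. This contradicts $|d\theta|<1$.

Consider a point $(y,\varrho)$ with $\varrho>\theta(y)$. A future-inextendible causal curve from it that avoids the graph must project to a path ending in $E_0$. This forces $\varrho\ge d(y,E_0)$. Conversely, if $\varrho>d(y,E_0)$, follow a path to $E_0$ of length less than $\varrho$, decreasing $\varrho$ at unit speed. This gives such a curve. Since $M$ is open, it contains $(y,\varrho)$ exactly when $\varrho<d(y,E_0)$.

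The symmetric statement holds for $\varrho<\theta(y)$, with $\pi-\varrho$ and $E_\pi$. Finiteness of $\tau$ forces $E_0\ne\emptyset$. Hence $E_\pi=\emptyset$ and $M=B(S)$. Finally $S\in\mathcal P$, because $\tau=\infty$ on $B(\mathbb C)$ and on $B(\mathbb{CP}^1)$. ∎

### The equivalences

We have shown, for every $\kappa$ and every $b\le t_*$, that $M\mapsto\{\tau<b\}$ is an equivalence from simply connected members of $\mathcal M_\kappa$ to $\kappa$-fans of height $b$. Proposition 2 therefore gives the equivalences between $\mathcal M_0$, $\mathcal M_1$ and $\mathcal M_{-1}$ for simply connected objects. It also gives (a) for them, apart from the statement on singularities.

### Proof of (b) for simply connected $U$

The first two assertions are (3) and (4). Let $B(S)$ be the de Sitter spacetime corresponding to $U$. A point of $\{T=1\}$ determines a gradient line, hence a pair $(D,N')$, with $\varphi(D)$ represented by $R$. Send it to the point of $D$ over $[Y]=[R+N']$.

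The map $N'\mapsto[R+N']$ is the standard isometry from the plane $R^\perp\cap\mathbb H^3$ to the disc $\varphi(D)$. So the fibre over $D$ is sent bijectively onto $\operatorname{hull}(D)$. By (I3), we obtain a continuous bijection $j:\{T=1\}\to S$. Since $\varphi\circ j=[Y]$, it is a projective isomorphism. The fibres over the discs $D$ are those of the flat retraction $r$, because both are connected by Lipschitz paths and $dR=g\,dr$.

The Poincaré metric of $\varphi(D)$ is induced by the section $\langle\cdot,R\rangle=1$ of the light cone. The metric $k$ is induced by the section $Y$. The two sections pass through the same vector $R+N'$, so their metrics agree there. Thus $k$ is the Thurston metric. Formula (4) is the defining formula for the H-hull.

The map $j$ is natural, and an isometry of $U$ is determined by its restriction to $\{T=1\}$. So we also obtain the equivalence with simply connected members of $\mathcal P$.

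## 6. Laminations

The construction of a flat domain from a lamination is due to Mess [Me]. We express it through support functions; compare [BS1].

Let $U\subset\mathbb R^{2,1}$ be a standard domain, and put $u(n)=\sup_{x\in U}\langle x,n\rangle$. Its normal pairs are the pairs $r\in\overline U$, $N\in\mathbb H^2$ with $\langle r,N\rangle=u(N)$, that is, with $r\in\partial u(N)$. One direction follows from the support plane in Step 2 of Proposition 4. For the other, such a support plane makes $[r,r+N]$ the longest segment ending at $r+N$.

The *face* $F(r)=\{N\in\mathbb H^2:r\in\partial u(N)\}$ is therefore the hull of the active null directions. For two singular points $r\ne r'$,

$$\langle r'-r,\cdot\rangle\le0\ \text{ on }F(r),\qquad\langle r'-r,\cdot\rangle\ge0\ \text{ on }F(r').\tag{6}$$

So $r'-r$ is spacelike, and its orthogonal geodesic weakly separates the two faces.

The closure of $\{u<\infty\}$ is polar to the recession cone of $U$. It therefore meets $\mathbb H^2$ in the closed hull $H$ of the directions of $\Lambda$. The domain is degenerate exactly when $H$ is a geodesic. The set $\partial u(n)$ is nonempty and compact exactly for $n\in H^\circ$, and $\partial u$ is locally bounded there. In particular, $H^\circ\subset N(U)\subset H$.

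Given $\lambda=(H,\mu)$, choose $n_0\in H^\circ$ lying on no atom of $\mu$. Let $v_l$ be the unit normal to the leaf $l$ pointing away from $n_0$. On the cone over $H^\circ$, define the convex function

$$u_\lambda(n)=\int\max(\langle v_l,n\rangle,0)\,d\mu(l).$$

It is finite, because only leaves meeting $[n_0,n]$ contribute. Let $U_\lambda$ be the interior of $\{x:\langle x,\cdot\rangle\le u_\lambda\text{ on }H^\circ\}$.

**Proposition 7.** *Each $U_\lambda$ is a nondegenerate standard domain. Every nondegenerate flat standard domain is a translate of $U_\lambda$ for exactly one $\lambda$.*

*Proof.* On each stratum $F$, the function $u_\lambda$ equals a linear function $\langle\rho_F,\cdot\rangle$, which is at most $u_\lambda$ everywhere. The closure of $F$ is the hull of its ideal points. So the inequalities indexed by $F$ are equivalent to $\langle x-\rho_F,\xi\rangle\le0$ for those ideal points $\xi$. Thus $U_\lambda$ is a standard domain with hull $H$. Its closure contains every $\rho_F$, so its support function is $u_\lambda$ on $H^\circ$.

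Conversely, let $U$ be nondegenerate. Call a geodesic a *side* if it bounds a face or is itself a face. By (6), distinct sides are disjoint. Their union in $H^\circ$ is closed, since its complement is the union of the interiors of the faces. Take the sides in $H^\circ$ as leaves. Choose $\rho(n)\in\partial u(n)$ constant on the cone over each stratum.

Let $\gamma(\sigma)=n+\sigma w$ be a compact chord in the cone over $H^\circ$, not contained in the plane of a leaf. Let $E$ be the closed set of parameters at which it crosses leaves. For $\sigma\in E$, let $v(\sigma)$ be the unit normal to that leaf with $\langle v,w\rangle>0$. It is continuous on $E$, because leaves are disjoint.

The function $\psi(\sigma)=\langle\rho(\gamma(\sigma)),w\rangle$ is a subgradient of $u\circ\gamma$. It is nondecreasing and locally constant off $E$. Define a positive measure on $E$ by

$$(u\circ\gamma)''=d\psi=\langle v,w\rangle\,d\mu_\gamma.\tag{7}$$

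Write $\rho(\sigma)$ for $\rho(\gamma(\sigma))$, and take $\sigma\in E$. By (6), a nonzero increment $\rho(\sigma')-\rho(\sigma)$ is normal to a geodesic that meets the chord between $\sigma$ and $\sigma'$ and does not cross the leaf at $\sigma$. As $\sigma'\to\sigma$, this geodesic tends to that leaf, uniformly in $\sigma\in E$. Hence

$$\rho(\sigma')-\rho(\sigma)=\big(\psi(\sigma')-\psi(\sigma)\big)\Big(\frac{v(\sigma)}{\langle v(\sigma),w\rangle}+o(1)\Big).$$

Sum this over fine partitions in which every interval either misses $E$ or has an endpoint in $E$. We obtain

$$d\rho=v\,d\mu_\gamma.\tag{8}$$

Two chords crossing a given leaf meet, near that leaf, the same strata in the same order. Since $\rho$ is constant on strata, (8) shows that their measures agree near the leaf. So the $\mu_\gamma$ glue to a Radon measure $\mu$ on the leaves.

By (7), $u-u_\lambda$ is affine on every chord. It is also homogeneous, so it is linear, and $U$ is a translate of $U_\lambda$. Finally, (7) recovers $\mu$ from $u$, which proves uniqueness. ∎

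The lamination depends naturally on $U$, and translation by $a$ adds $\langle a,\cdot\rangle$ to $u$. Consequently, taking linear parts identifies the isometries $U_\lambda\to U_{\lambda'}$ with the elements of $SO^+(2,1)$ that carry $\lambda$ to $\lambda'$.

## 7. End of the proof

### Quotients and part (c)

Corresponding simply connected objects have the same automorphism group. Along gradient lines, their level surfaces are equivariantly identified with a single topological plane $\Sigma$.

A group of automorphisms acts freely and properly discontinuously on one of these objects if and only if it does so on $\Sigma$. For the nontrivial direction, properness passes to the spacetime because $J^\pm(K)\cap\Sigma$ is compact for compact $K$. Freeness passes because a group acting freely on a plane is torsion-free.

By (I1), the equivalences therefore descend to all objects. They respect markings, since they identify the surfaces $\Sigma/\Gamma$.

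It remains to identify these groups for $U_\lambda$. If the linear part $\Gamma$ is discrete and torsion-free, the equivariant map $N:U_\lambda\to\mathbb H^2$ shows that the action is free and properly discontinuous.

Conversely, a finite group has a fixed point in the convex set $U_\lambda$, so a free action has no torsion. Suppose distinct elements of $\Gamma$ tend to the identity. By local boundedness of $\partial u$, the corresponding isometries keep a point with $N\in H^\circ$ in a compact subset of its level. This contradicts proper discontinuity. This proves (c), and extends (a) and (b) to quotients.

From now on, $U$ is simply connected.

### Initial singularities

Let $M$ be $U$ or one of its curved partners. Let $\mathcal T$ be its singularity, and let $p:U\to\mathcal T$ send each point to the past endpoint of the corresponding gradient line. The fibres of both $p$ and $r$ are connected by Lipschitz paths, and $dR=g\,dr$. So the two maps have the same fibres, namely the convex sets $r_0+\mathbb R_{>0}F(r_0)$.

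Along a segment $[x,y]\subset U$, the map $p$ therefore traces a simple arc, possibly a point. Its length is $\int|dr|$, independently of $\kappa$. We show that every path in $\mathcal T$ from $p(x)$ to $p(y)$ contains this arc. The distance is then the same for all $\kappa$, which completes (a).

Let $p_0$ be an interior point of the arc. The segment enters its fibre through a wall $W=r_0+\mathbb R_{>0}\,l$, where $l$ is a side of $F(r_0)$. The two null support planes at the ends of $l$ show that $W$ is the entire intersection of $U$ with a plane. So $W$ separates $x$ from $y$, and every other fibre lies on one side of $W$.

It suffices to show that this side is locally constant on $\mathcal T\setminus\{p_0\}$. Take $p_1\ne p_0$, and let $z\in M$ approach $p_1$ along a gradient line. Because of the spacelike support plane at $p_1$, the past of $z$ in $M$ shrinks to $p_1$. So it eventually misses $W$, whose gradient lines start at $p_0$. This past is connected, and it meets the gradient lines from all singular points near $p_1$. These points therefore lie on the same side.

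### The bending maps

For the rest of (d), let $U=U_\lambda$. The fibres of $N$ are convex and $dN'=g\,dN$. So

$$\beta(N(x))=g(x)N(x)$$

defines a map $\beta$ from $N(U)$ to $\mathbb H^3$ if $\kappa=1$, or to $X_{-1}$ if $\kappa=-1$.

Lift a chord $\gamma$ to the path $\rho+\gamma$ in $U$, crossing each jump of $\rho$ by a straight segment. By (8), this path is rectifiable, and along it

$$dg=g\,A(e,v)\,d\mu_\gamma.$$

The map $A(e,v)$ is the unit generator of rotations about the leaf $v^\perp$; for $\kappa=-1$ these rotations are boosts. Thus $g$ is the ordered product integral of rotations about the leaves through the angles $d\mu$. This says exactly that $\beta$ is bending along $\lambda$.

Over $H^\circ$ the matrix $g$ is locally bounded, so $\beta$ is locally Lipschitz. Off the atoms of $\mu$, the set $\partial u(n)$ is a single point. There $g$ is continuous as a function of $n$, and $\beta$ is differentiable with differential $g$. On each of the countably many atoms, $\beta$ is the restriction of a linear isometry. Hence $\beta$ preserves the lengths of Lipschitz paths in $H^\circ$.

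### The hyperbolic boundary

By (6), $\langle dr,dN\rangle\ge0$. Hence

$$k=|dr+T\,dN|^2\ge T^2|dN|^2,\qquad h_{\mathbb H}\ge d\delta^2+|dN|^2.\tag{9}$$

Let $d$ be the distance of $h_{\mathbb H}$, and put $\ell=d_{\mathbb H^2}(N(x),N(y))$. We claim that

$$\max\big(|\delta(x)-\delta(y)|,\ \ell\big)\le d(x,y)\le\delta(x)+\delta(y)+\ell.\tag{10}$$

The lower bound follows from (9). For the upper bound, let $a(\sigma)$ be the segment from $r(x)$ to $r(y)$, and let $n(\sigma)$ be the geodesic from $N(x)$ to $N(y)$. For large $L$, consider the path $a+Ln$ in $U$. Pairing $a+Ln-r=TN$ with $N$ and with $n$ gives

$$L\cosh d_{\mathbb H^2}(n,N)\le T\le L+u(n)-\langle a,n\rangle\le L+C,$$

where $C$ is independent of $L$. As $L\to\infty$, we get $N\to n$ and $T/L\to1$ uniformly. So the $h_{\mathbb H}$-length of the path tends to $\ell$. Its endpoints are joined to $x$ and $y$ by gradient segments of lengths at most $\delta(x)$ and $\delta(y)$. This proves (10).

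A Cauchy sequence on which $\delta$ has a positive limit converges, by (F1). By (10), the remaining Cauchy sequences add exactly an isometric copy of $\overline{N(U)}=H$, and $\delta$ is the distance to it. By (4), the developing map extends over $H^\circ$ as $\beta$.

### The anti-de Sitter boundary

Let $\Omega$ be the anti-de Sitter partner of $U$. The gradient line with normal pair $(R,N')$ reaches $N'=\beta(N)$ at time $\pi/2$. By the proof of Proposition 3, every point of $\{\tau=\pi/2\}$ arises in this way. By continuity of $\tau$, this level is $\beta(N(U))\cap\Omega$.

For fixed $N'$, the points $R$ forming a normal pair with it make up a convex subset of a hyperbolic plane in $N'^\perp$. Since $dN'=g\,dN$, the vector $N$ is constant on this set. So $\beta$ is injective.

Next, $\beta(n)\in\Omega$ if and only if $\partial u(n)$ is compact, that is, if and only if $n\in H^\circ$.

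- If $\beta(n)\in\Omega$, the gradient lines ending there meet a Cauchy level in a compact set, by (I1).
- If $\beta(n)\notin\Omega$, some $\xi\in\Lambda$ is orthogonal to $N'=\beta(n)$. The normalizations of $R+\sigma\xi$, for $\sigma\ge0$, then give an unbounded family of normal pairs with the same $N'$.

Thus $\beta:H^\circ\to\{\tau=\pi/2\}$ is a continuous bijection.

Suppose $z_i\to z$, with $\tau(z_i)\le\tau(z)=\pi/2$. By (I1), gradient lines through the $z_i$ meet a Cauchy level in a relatively compact set. Every limit line ends at $z$, so their flat normals $N$ converge to $\beta^{-1}(z)$. Hence $\beta$ is a homeomorphism. By (10), $\beta^{-1}$ continuously extends the identification of the slab with $\{T>1\}$.

The same compactness bounds $\nabla\tau$ near $z$. By (9), $|dN|^2\le2h_{-1}^+$ on the slab. Pushing a Lipschitz path in $\{\tau=\pi/2\}$ slightly into the past and taking a limit shows that its image under $\beta^{-1}$ is Lipschitz. Since $\beta$ preserves lengths, it is an isometry for the intrinsic metrics.

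Finally, $\{\tau=\pi/4\}=\{T=1\}$, and $h_{-1}$ restricts there to $k/2$. This proves (d) and the theorem. ∎
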